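\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\RR{\mathbb{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sym}{S}
\DeclareMathOperator{\mat}{M}
\def\rx{\mathbb{R}[\underline{x}]}
\def\sn{\sym_n(\rx)}
\def\mn{\mat_n(\rx)}
\def\G{\mathcal{G}}
\def\A{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Finsler's Lemma for matrix polynomials]
{A short proof of Finsler's Lemma for matrix polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{15A54, 14P10, 13J30}
\keywords{matrix polynomials, Finsler's Lemma, Positivstellensatz}

\begin{abstract}
Cimpri\v c extended Finsler's Lemma to pairs $F,G$ of symmetric matrix
polynomials in which $G$ is negative semidefinite outside a ball. We derive
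his theorem from two of its classical special cases, constant matrices and
$1\times1$ matrices, by adding finitely many local certificates with explicit
rational weights. No approximation theorem and no semialgebraic functions are
needed. His Positivstellens\"atze for varieties and for compact sets then
follow by algebraic identities.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

This note gives a short proof of the polynomial version, due to Cimpri\v c
\cite{c}, of the following classical fact.

\begin{lemma}[Finsler \cite{f}]
\label{finsler}
Let $F,G$ be real symmetric $n\times n$ matrices. If $v^TFv>0$ whenever
$v\ne0$ and $v^TGv=0$, then $F-rG$ is positive definite for some $r\in\RR$.
\end{lemma}

We first fix the notation. The relations $A\succ B$ and $A\succeq B$ mean that
$A-B$ is positive definite and positive semidefinite, respectively. Put
$\rx=\RR[x_1,\ldots,x_d]$ and let $\Sigma$ be its cone of sums of squares. The
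$n\times n$ matrices over $\rx$ form the algebra $\mn$, the symmetric ones
form the space $\sn$, and the finite sums of matrices $H^TH$ with $H\in\mn$
form the cone $\Sigma_n$. A set $N\subseteq\sn$ is a \textit{weak quadratic
module} if it contains $\Sigma_n$ and is closed under addition and under
multiplication by elements of $\Sigma$. Each $G\in\sn$ gives two examples,
$$O_G=\Sigma_n+\rx\cdot G\qquad\text{and}\qquad N_G=\Sigma_n+\Sigma\cdot G.$$

For $F,G\in\sn$ consider the following properties, in which $a$ ranges over
$\RR^d$ and $v$ over $\RR^n\setminus\{0\}$.
\begin{enumerate}
\item[(A1)] $v^TF(a)v>0$ whenever $v^TG(a)v=0$.
\item[(A2)] $tF\in I_n+O_G$ for some $t\in1+\Sigma$.
\item[(B1)] $v^TF(a)v>0$ whenever $v^TG(a)v\ge0$.
\item[(B2)] $tF\in I_n+N_G$ for some $t\in1+\Sigma$.
\end{enumerate}

\begin{theorem}[{\cite[Proposition 3.2]{c}}]
\label{main}
Let $F,G\in\sn$, with $G\preceq0$ outside some ball in $\RR^d$. Then (A1) is
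equivalent to (A2), and (B1) is equivalent to (B2).
\end{theorem}

Without the hypothesis on $G$ the theorem fails \cite[Example 3.3]{c}. We will
also prove its two applications from \cite{c}. Their converses follow by
evaluation.

\begin{theorem}[{Positivstellensatz for varieties, \cite[Theorem 4.1]{c}}]
\label{varieties}
Let $J$ be the left ideal of $\mn$ generated by $G_1,\ldots,G_m$, and let
$F\in\sn$. If $v^TF(a)v>0$ whenever $v\ne0$ and $G_i(a)v=0$ for all $i$, then
$tF\in I_n+\Sigma_n+J+J^T$ for some $t\in1+\Sigma$.
\end{theorem}

\begin{theorem}[{Compact Positivstellensatz, \cite[Theorem 4.2]{c}}]
\label{compact}
Let $F,G\in\sn$ satisfy (B1). If the set $K_G$ of points where $G$ is not
negative definite is compact, then $F-\eps I_n\in N_G$ for some $\eps>0$.
\end{theorem}

Apart from Lemma \ref{finsler}, the proofs of these three theorems quote a
single result, which concerns scalar polynomials. The form below is
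\cite[Theorem 1]{c2} for the constraints $\pm g_1,\ldots,\pm g_m$.

\begin{theorem}[Krivine \cite{kr}, Stengle \cite{st}]
\label{krivine}
Let $f,g_1,\ldots,g_m$ be real polynomials in any number of variables, where
$m\ge0$. If $f>0$ at all common real zeros of the $g_i$, then
$$(1+\sigma)f=1+\tau+h_1g_1+\cdots+h_mg_m$$
for some sums of squares $\sigma,\tau$ and some polynomials $h_i$.
\end{theorem}

Any proof of Theorem \ref{main} must use or reprove both inputs, since Lemma
\ref{finsler} is its constant case and Theorem \ref{krivine} follows from its
case $n=1$, $G=-\sum g_i^2$.

Let us compare our argument with that of \cite{c}, which is the only earlier
proof of Theorem \ref{main} known to us. There, the endpoints of the interval
$\{r\mid F(x)-rG(x)\succ0\}$ are shown to be continuous in $x$. The
Stone--Weierstrass Theorem puts a polynomial between them on a ball. This
polynomial is corrected outside the ball, using the Tarski--Seidenberg Theorem
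and the growth bound for continuous semialgebraic functions. The matrix
Positivstellensatz of \cite{c2}, itself based on Theorem \ref{krivine}, then
gives (A2), and (B2) is obtained by passing to matrices of size $n+1$. Theorem
\ref{compact} requires in addition the Archimedean Positivstellensatz of
\cite{c1}. Continuous and polynomial multipliers have also been studied in
control theory; see \cite{bl}, \cite{gu}, \cite{ikb}.

We do not study the set of admissible multipliers. One multiplier at each
point of $\RR^d\cup\{\infty\}$ is enough. Lemma \ref{finsler} supplies it at a
finite point, Theorem \ref{krivine} supplies it at infinity, and the explicit
sum \eqref{sum} joins them. This treats (A2) and (B2) at once.

The note is organized as follows. In Section \ref{sec2} we join local
certificates, and in Section \ref{sec3} we construct them, which proves
Theorem \ref{main}. Section \ref{sec4} contains the two applications. Section
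\ref{sec5} shows that the same argument gives the archimedean theorem of
\cite{c} for arbitrarily many constraints.

\section{A local-global principle}
\label{sec2}

Let $\A$ be the ring of all fractions $p/q$ with $p\in\rx$ and $q\in1+\Sigma$.
The next lemma is the Schur complement induction of \cite{c2}. Over $\A$ there
are no denominators to keep track of.

\begin{lemma}
\label{gauss}
If a symmetric $n\times n$ matrix $H$ over $\A$ is positive definite on
$\RR^d$, then $H=\sum_ju_ju_j^T$ for finitely many $u_j\in\A^n$.
\end{lemma}

\begin{proof}
Let $u$ be the first column of $H$ and $h=p/q$ its first entry. Since $p>0$ on
$\RR^d$, Theorem \ref{krivine} gives $(1+\sigma)p=1+\tau$ with
$\sigma,\tau\in\Sigma$. Hence $h^{-1}=q(1+\sigma)(1+\tau)/(1+\tau)^2$ is a sum
of squares in $\A$. Now $H=h^{-1}uu^T+(0\oplus H')$, where the Schur
complement $H'$ has entries in $\A$ and is positive definite on $\RR^d$. Use
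induction on $n$.
\end{proof}

By \textit{near $\infty$} we mean outside some ball. For $N=O_G$, the
following proposition is a form of the first part of
\cite[Proposition 3.4]{c}, which is proved there by approximation. High powers
are a familiar way to make one term dominate; see
\cite[proof of Proposition 3.2]{c}, \cite{sw}, \cite{av}. Our weights are of
the kind used in Shepard's interpolation \cite{sh}.

\begin{prop}
\label{glue}
Let $N$ be a weak quadratic module and let $F\in\sn$. Suppose that for each
$a\in\RR^d\cup\{\infty\}$ there are $t_a\in1+\Sigma$ and $P_a\in N$ such that
$t_aF-P_a\succeq I_n$ near $a$. Then $tF\in I_n+N$ for some $t\in1+\Sigma$.
\end{prop}

\begin{proof}
Since closed balls are compact, we can cover $\RR^d$ by a set
$U_0=\{\Vert x\Vert>R\}$ with $R>0$ and open balls
$U_i=\{\Vert x-a_i\Vert<\delta_i\}$, $1\le i\le m$, so that
$$H_i:=t_iF-P_i\succeq I_n\ \text{ on }U_i\qquad(0\le i\le m)$$
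for some $t_i\in1+\Sigma$ and $P_i\in N$. The functions
$$\phi_0=\frac{\Vert x\Vert^2}{R^2},\qquad
\phi_i=\frac{2}{1+\Vert x-a_i\Vert^2/\delta_i^2}\quad(1\le i\le m)$$
belong to $\A$, are nonnegative, and satisfy $U_i=\{\phi_i>1\}$. We claim that
for large $k$,
\begin{equation}
\label{sum}
H:=\sum_{i=0}^m\phi_i^{2k}H_i\succ I_n\quad\text{on }\RR^d.
\end{equation}

Let $l$ bound the degrees of the entries of all $H_i$. Then $\phi_i^lH_i$ is
bounded off $U_i$. For $i=0$ this is because the complement of $U_0$ is
compact, and for $i\ge1$ because $\phi_i=O(\Vert x\Vert^{-2})$. Let $C$ be a
common bound in the operator norm. As $0\le\phi_i\le1$ off $U_i$, for
$2k\ge l$ we have
$$\phi_i^{2k}H_i\succeq-CI_n\ \text{ off }U_i,\qquad
\phi_i^{2k}H_i\succeq\phi_i^{2k}I_n\ \text{ on }U_i.$$
The continuous function $\max_i\phi_i$ exceeds $1$ everywhere and tends to
infinity with $\Vert x\Vert$, so it has a minimum $\theta>1$. Therefore
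$H\succeq(\theta^{2k}-mC)I_n$ on $\RR^d$, which proves the claim.

Fix such a $k$ and write $H-I_n=\sum_ju_ju_j^T$ by Lemma \ref{gauss}. Let
$q\in1+\Sigma$ be a common denominator of all $\phi_i^k$ and all $u_j$, and
put $p_i=q\phi_i^k\in\rx$. Multiplication by $q^2$ gives
$$\Big(\sum_ip_i^2t_i\Big)F=q^2I_n+\sum_j(qu_j)(qu_j)^T+\sum_ip_i^2P_i
\in I_n+N.$$
The polynomial $\sum_ip_i^2t_i$ is positive on $\RR^d$. By Theorem
\ref{krivine}, its product $t$ with some element of $1+\Sigma$ lies in
$1+\Sigma$. Since $(1+\Sigma)(I_n+N)\subseteq I_n+N$, we get $tF\in I_n+N$.
\end{proof}

\section{Local certificates}
\label{sec3}

\begin{proof}[Proof of Theorem \ref{main}]
Evaluation shows that (A2) implies (A1) and that (B2) implies (B1).
Conversely, assume (A1) and put $N=O_G$, or assume (B1) and put $N=N_G$. In
both cases (A1) holds. It suffices to check the hypothesis of Proposition
\ref{glue}.

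\medskip

\textit{At a point $a\in\RR^d$.} Lemma \ref{finsler} gives $r\in\RR$ with
$F(a)-rG(a)\succ0$. Under (B1) we may take $r\ge0$. Indeed, if $r<0$, then
$v^TF(a)v>rv^TG(a)v>0$ whenever $v^TG(a)v<0$; together with (B1) this gives
$F(a)\succ0$, so $r=0$ works. Thus $rG\in N$ in both cases. For a large real
$c\ge1$, continuity gives $cF-crG\succeq I_n$ near $a$.

\medskip

\textit{At infinity.} Take new variables $y=(y_1,\ldots,y_n)^T$ and put
$f=y^TF(x)y$ and $g=y^TG(x)y$. By (A1) and Theorem \ref{krivine},
$$(1+\sigma)f=1+\tau+hg+h'(\Vert y\Vert^2-1)$$
for polynomials $h,h'$ and sums of squares $\sigma,\tau$ in $(x,y)$. Choose
$w=C(1+\Vert x\Vert^2)^l$ with $C\ge1$ and $l$ so large that $1+\sigma\le w$
and $|h|\le w$ whenever $\Vert y\Vert=1$. Dividing by $1+\sigma$, which lies
between $1$ and $w$, we obtain
$$f\ge\frac1w-w|g|\qquad\text{for }\Vert y\Vert=1.$$
Wherever $G\preceq0$ we have $|g|=-g$, and the inequality reads
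$wF-w^2G\succeq I_n$. So this holds near $\infty$, with $w\in1+\Sigma$ and
$w^2G\in N$.
\end{proof}

\begin{remark}
As noted in \cite{ikb}, the proof in \cite{c} also produces a
\textit{polynomial} multiplier. It can be recovered from the statement of
Theorem \ref{main}. By (A2), $F-rG\succ0$ on $\RR^d$ for some $r=p/t$ with
$p\in\rx$ and $t\in1+\Sigma$. Let $K$ be a closed ball outside which
$G\preceq0$, and put
$$u=1-t/\max\nolimits_Kt,\qquad r_k=r+u^{2k}(1+p^2-r).$$
Then $r_k$ is a polynomial, because $t$ divides $1-u^{2k}$. Moreover,
$r_k\ge r$ on $\RR^d$, and $r_k\to r$ uniformly on $K$. Hence $F-r_kG\succ0$
on $\RR^d$ for large $k$. Under (B2) we can take $p\in\Sigma$, and then
$r_k\ge0$.
\end{remark}

\section{Applications}
\label{sec4}

The first application is deduced as in \cite{c}.

\begin{proof}[Proof of Theorem \ref{varieties}]
The matrix $G=-\sum_iG_i^TG_i$ is negative semidefinite everywhere, the pair
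$F,G$ satisfies (A1), and $\rx\cdot G\subseteq J$. Apply Theorem \ref{main}.
\end{proof}

For the second application we have to remove the factor $t$ from (B2). Two
known scalar arguments do this, and they carry over to matrices because they
multiply inequalities by scalar sums of squares only. Lemma \ref{wtrick} is
W\"ormann's trick \cite{bw}, which also appears in \cite{c}. The identity in
Lemma \ref{descent} comes from Marshall's proof of the Representation Theorem
\cite[Section 5.4]{m}.

Fix a weak quadratic module $N$. We identify $p\in\rx$ with $pI_n$ and write
$A\le_NB$ if $B-A\in N$. Such inequalities can be added and can be multiplied
by elements of $\Sigma$. We call $N$ \textit{archimedean} if every $H\in\sn$
satisfies $H\le_Nc$ for some $c\in\RR$.

\begin{lemma}
\label{wtrick}
If $t(R^2-\Vert x\Vert^2)\in N$ for some $t\in1+\Sigma$ and $R\in\RR$, then
$N$ is archimedean.
\end{lemma}

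\begin{proof}
Put $\rho=1+\Vert x\Vert^2$, so that $t\rho\le_N(1+R^2)t$. For a monomial
$\mu$ of degree $l\ge0$, the multinomial expansion of $\rho^l$ and $l$
applications of this inequality give
$$\mu^2\le_N\rho^l\le_Nt\rho^l\le_N(1+R^2)^lt.$$
Every $H\in\sn$ is a sum of terms $2\mu A$ with $A$ constant and symmetric,
and $2\mu A\le_N\mu^2+A^2\le_N\mu^2+\Vert A\Vert^2t$. So every $H$ satisfies
$H\le_Nct$ for some real $c$. Applying this to $H+t^2$ instead of $H$, we get
$H\le_Nct-t^2\le_Nc^2/4$.
\end{proof}

\begin{lemma}
\label{descent}
If $N$ is archimedean, $F\in\sn$, and $tF-1\in N$ for some $t\in\Sigma$, then
$F-\eps\in N$ for some $\eps>0$.
\end{lemma}

\begin{proof}
Choose a real $c>0$ with $t\le_N2c$ and $1+t^2F\le_N2c$, and a real $r\ge0$
with $F+r\in N$. In the identity
\begin{align*}
c^2(F+r)-1={}&(c-t)^2(F+r)+2c(tF-1)\\
&+rt(2c-t)+(2c-1-t^2F)
\end{align*}
all four terms on the right lie in $N$. Hence $F+r-c^{-2}\in N$. Since $c$
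does not depend on $r$, we can repeat this step until $r$ becomes negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Choose $R$ with $\Vert x\Vert<R$ on $K_G$. Then $G\prec0$ outside a ball, and
(B1) holds both for $(R^2-\Vert x\Vert^2)I_n$ and for $F$. By Theorem
\ref{main}, both satisfy (B2). The first fact and Lemma \ref{wtrick} show that
$N_G$ is archimedean. The second fact and Lemma \ref{descent} finish the
proof.
\end{proof}

\section{Archimedean Positivstellensatz for several constraints}
\label{sec5}

Proposition \ref{glue} and the two lemmas above hold for every weak quadratic
module. If we replace Lemma \ref{finsler} by the separation theorem in finite
dimension, they give the following result, which is proved in \cite{c} by
means of extreme states and the Krein--Milman Theorem.

\begin{theorem}[{\cite[Theorem 6.6]{c}}]
Let $N$ be the weak quadratic module generated by a set $\G\subseteq\sn$, and
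assume that $(R^2-\Vert x\Vert^2)I_n\in N$ for some real $R$. Let $F\in\sn$
satisfy $\tr F(a)B>0$ whenever $a\in\RR^d$, $0\ne B\succeq0$ and
$\tr G(a)B\ge0$ for all $G\in\G$. Then $F-\eps I_n\in N$ for some $\eps>0$.
\end{theorem}

\begin{proof}
By Lemmas \ref{wtrick} and \ref{descent}, it suffices to check the hypothesis
of Proposition \ref{glue}.

Fix $a\in\RR^d$, and let $P$ range over the convex cone generated by $\G$,
with $0$ included. Suppose that no $F(a)-P(a)$ is positive definite. Then
separation gives a symmetric $B\ne0$ with $\tr(F(a)-P(a))B\le\tr YB$ for all
such $P$ and all $Y\succ0$. Scaling $P$ and $Y$ shows that $B\succeq0$,
$\tr P(a)B\ge0$ and $\tr F(a)B\le0$, a contradiction. So $cF-cP\succeq I_n$
near $a$ for some $P\in N$ and some real $c\ge1$.

At infinity, choose $w\in\Sigma$ with $F+wI_n\succeq I_n$ on $\RR^d$, and put
$P=w(R^2-\Vert x\Vert^2)I_n\in N$. Then $F-P\succeq I_n$ for
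$\Vert x\Vert^2\ge R^2+1$.
\end{proof}

\end{document}
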